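\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Full width and lifetime of the scalar tetraquark $Z_{bc;\overline{u}\overline{d}}^{0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the full weak width of the scalar tetraquark $Z_{bc;\overline{u}\overline{d}}^{0}$, summed over final states, by relating it to measured lifetimes of conventional hadrons. For a compact diquark-antidiquark state we derive a sum rule that expresses the charm decay rate, including spectator effects, through the widths of $\Lambda_c^+$, $\Xi_c^+$, and $\Xi_c^0$. It leads to $\tau=0.29_{-0.05}^{+0.08}~\mathrm{ps}$. For a state just below the $\overline{B}{}^0D^0$ threshold, as suggested by recent lattice analyses, we obtain a closed formula that includes the threshold splitting, the Coulomb force, and the effective range. Two of its consequences do not depend on the short-distance decay rate: the lifetime tends to $(0.323\pm0.001)~\mathrm{ps}$ at the threshold, and it stays below $1~\mathrm{ps}$ for binding energies up to $2~\mathrm{MeV}$. With the short-distance rate estimated from the sum rule, a binding energy of $0.5~\mathrm{MeV}$ gives $\Gamma_{\mathrm{full}}=(1.85\pm0.22)\times10^{-9}~\mathrm{MeV}$ and $\tau=0.35_{-0.04}^{+0.05}~\mathrm{ps}$. These results replace the lifetime $20.7~\mathrm{ps}$ found from four exclusive channels, and the value $0.3~\mathrm{ps}$ assumed later by analogy with baryons. We also evaluate the inclusive semileptonic width.
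\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Int}

Mesons built of two heavy quarks and two light antiquarks have long been candidates for exotic hadrons without strong decays \cite{Ader,Karliner,Eichten}. After the discovery of $T_{cc}^{+}$ \cite{LHCb}, the next such system within experimental reach is $bc\overline{u}\overline{d}$. Its $I(J^P)=0(0^+)$ state $Z_{bc;\overline{u}\overline{d}}^{0}$ (below $Z_{bc}^0$, also known as $T_{bc}$) decays only weakly if it is lighter than the $\overline{B}{}^0D^0$ pair.

The mass of $Z_{bc}^0$ is not settled. QCD sum rules gave $(6660\pm150)~\mathrm{MeV}$ \cite{Agaev}, which corresponds to a deeply bound state. The lattice study of Ref.\ \cite{Radhakrishnan} found a binding energy of about $39~\mathrm{MeV}$. A simulation with two-meson scattering operators obtained only $0.5_{-0.4}^{+1.5}~\mathrm{MeV}$ and did not exclude a virtual state \cite{Alexandrou}. Two reanalyses of the latter data gave $1.1_{-0.9}^{+1.6}~\mathrm{MeV}$ \cite{Abolnikov} and $1$--$3~\mathrm{MeV}$ \cite{Shi}.

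Much less is known about the lifetime, although it determines both the flight distance of the particle and all its branching ratios. Sundu, Agaev, and Azizi \cite{Sundu} added the widths of the decays to $Te^+\nu_e$, $T\mu^+\nu_\mu$, $T\pi^+$, and $TK^+$, where $T$ is a scalar $bs\overline{u}\overline{d}$ tetraquark, and found
\begin{equation}
\Gamma=(3.18\pm0.39)\times10^{-11}~\mathrm{MeV},\quad \tau=20.7_{-2.3}^{+2.9}~\mathrm{ps}.
\label{eq:Old}
\end{equation}
They noted that other channels could change these numbers. A later lattice search saw no significant signal of a bound $T$ \cite{Tripathy}. Further exclusive modes were studied with flavor symmetry \cite{Xing}, in the diquark picture \cite{Ali}, and in the molecular picture \cite{Liu}. In Ref.\ \cite{Liu} the lifetime was set to $0.3~\mathrm{ps}$ by analogy with $\Xi_{bc}$, without an uncertainty.

Such an analogy fixes only the order of magnitude, because charm decay is very sensitive to the light spectator. The predicted lifetimes of $\Xi_{bc}^0$ and $\Xi_{bc}^+$, for example, are about $0.1~\mathrm{ps}$ and $0.4$--$0.6~\mathrm{ps}$ \cite{ChengXu}. Spectator effects have been worked out in detail for $bc$ baryons \cite{Kiselev,ChengXu,Dulibic,ChengLiuXu} but, to our knowledge, not for $Z_{bc}^0$.

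In this article we calculate the inclusive width of $Z_{bc}^0$ for both a compact and a shallow state. In the first case we use the known four-quark operators of the heavy quark expansion \cite{Shifman,Guberina,Neubert}, the diquark-antiquark symmetry \cite{Savage,Mehen}, and Voloshin's idea of extracting matrix elements from charmed baryon lifetimes \cite{Voloshin}. In the second case we divide space into two regions, as in $R$-matrix theory \cite{Wigner}. That a loosely bound system decays mainly through its constituents is familiar from muonium and the hypertriton \cite{Czarnecki,Hildenbrand}. The new results are the sum rule (\ref{eq:SR}), the two-channel formula (\ref{eq:Master}) with the bounds (\ref{eq:w}) and (\ref{eq:Bound}), and the lifetimes that follow from them.

Section \ref{sec:Compact} treats the diquark-antidiquark state, and Sec.\ \ref{sec:Shallow} the near-threshold state. Partial widths are considered in Sec.\ \ref{sec:Partial}. In Sec.\ \ref{sec:Analysis} we compare with earlier work and discuss the limitations of the calculation.

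\section{Full width of the diquark-antidiquark state}
\label{sec:Compact}

To second order in the weak Hamiltonian $H_W$, the width of a state normalized to unity is
\begin{equation}
\Gamma=\langle Z|\widehat\Gamma|Z\rangle,\quad
\widehat\Gamma=2\pi H_W\,\delta(m_Z-H)\,H_W\geq0,
\label{eq:Gop}
\end{equation}
where $H$ contains the strong and electromagnetic interactions. In this section $Z_{bc}^0$ has the structure assumed in Ref.\ \cite{Sundu}: a scalar color-antitriplet diquark $bc$ and a scalar antidiquark $\overline{u}\overline{d}$. We take the diquark to be small compared with the light cloud. The expansion of $\widehat\Gamma$ in local operators gives
\begin{equation}
\Gamma_{\mathrm{comp}}=\Gamma_c+\Gamma_b+\Gamma_{bc}.
\label{eq:Split}
\end{equation}
Here $\Gamma_c$ and $\Gamma_b$ are the decay rates of the heavy quarks in the presence of the light antiquarks, and $\Gamma_{bc}$ collects processes that involve both heavy quarks. The mass $m_Z$ does not enter these terms explicitly.

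A spectator $q$ of momentum $k$ affects the decay of a quark $Q$ through weak scattering and Pauli interference. At lowest order in $\alpha_s$, with CKM factors omitted, the corresponding operators are \cite{Shifman,Guberina,Neubert,ChengXu}
\begin{align}
\widehat\Gamma_{\mathrm{WS}}={}&\frac{G_F^2}{2\pi}(1-z)^2(c_1^2+c_2^2+2c_1c_2\mathcal P)\,p^2g^{\mu\nu}O_{\mu\nu},\notag\\
\widehat\Gamma_{\mathrm{PI}}={}&-\frac{G_F^2}{6\pi}(1-z)^2\,C\Big[\Big(1+\frac z2\Big)p^2g^{\mu\nu}\notag\\
&\qquad-(1+2z)p^\mu p^\nu\Big]O_{\mu\nu},
\label{eq:Ops}
\end{align}
where
\begin{equation}
O_{\mu\nu}=[\overline Q_i\gamma_\mu(1-\gamma_5)q_j][\overline q_j\gamma_\nu(1-\gamma_5)Q_i].
\end{equation}
The momentum is $p=p_Q+k$ in the first operator and $p=p_Q-k$ in the second. If the loop contains a massive fermion $f$, then $z=m_f^2/p^2$. The $c_{1,2}$ are the Wilson coefficients, and $\mathcal P$ interchanges the color indices so that each bracket becomes a singlet.

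When $q$ is identical to the quark created by the $W$ boson, $C=c_1^2+(2c_1c_2+3c_2^2)\mathcal P$. When it is identical to the quark into which $Q$ turns, $C=c_2^2+(2c_1c_2+3c_1^2)\mathcal P$ for a nonleptonic channel and $C=\mathcal P$ for a semileptonic one.

We begin with $\Gamma_c$. The charm quark is described by a static field $h$ with velocity $v$, and the light-quark and muon masses are neglected. The light cloud has spin zero in $Z_{bc}^0$ and in the baryons $\Lambda_c^+$, $\Xi_c^+$, and $\Xi_c^0$. Hence only the part of $O_{\mu\nu}$ that is independent of the charm spin contributes. After a Fierz transformation, its symmetric part is
\begin{equation}
-\tfrac12h^\dagger h\,(v_\mu J_\nu+v_\nu J_\mu-g_{\mu\nu}\,v\cdot J),
\end{equation}
with $J_\mu=\overline q\gamma_\mu(1-\gamma_5)q$. The equation of motion gives $k\cdot J=0$. To first order in $\omega=v\cdot k$, the two contractions in Eq.\ (\ref{eq:Ops}) are therefore
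\begin{align}
p^2g^{\mu\nu}O_{\mu\nu}&\to m_c^2\Big(1+\frac{2\omega}{m_c}\Big)h^\dagger h\,v\cdot J,\notag\\
(p^2g^{\mu\nu}-p^\mu p^\nu)O_{\mu\nu}&\to\frac{3m_c^2}{2}\Big(1-\frac{4\omega}{3m_c}\Big)h^\dagger h\,v\cdot J.
\end{align}
The axial part of $J$ drops out by parity. Two matrix elements remain for each valence flavor,
\begin{equation}
X=\frac{G_F^2m_c^2}{4\pi}\langle h^\dagger h\,q^\dagger q\rangle,\quad
Y=\frac{G_F^2m_c}{4\pi}\langle h^\dagger h\,q^\dagger\omega q\rangle .
\end{equation}
They measure the quark number density and the energy density at the position of the charm quark. The second is a dimension-seven term; such terms are known to be important for charmed hadrons \cite{Cheng}.

The contributions of weak scattering, of interference with a $u$ quark, and of interference with a down-type quark are then
\begin{equation}
\Gamma_E=g_E(X+2Y),\quad \Gamma_{U,S}=g_{U,S}\big(X-\tfrac43Y\big),
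\label{eq:EUS}
\end{equation}
where
\begin{align}
g_E&=2(c_1^2+c_2^2+2c_1c_2\mathcal P),\notag\\
g_U&=-c_1^2-(2c_1c_2+3c_2^2)\mathcal P,\notag\\
g_S&=-c_2^2-(2c_1c_2+3c_1^2+2)\mathcal P .
\label{eq:g}
\end{align}
From here on $\mathcal P$ is the ratio of the color-interchanged matrix element to the direct one. The color wave function of a baryon is antisymmetric, so that $\mathcal P=-1$ in the valence approximation. With flavor $SU(3)$ symmetry and $\lambda^2=|V_{us}|^2\simeq0.05$,
\begin{align}
\Gamma(\Lambda_c^+)&=\Gamma_0+\Gamma_U+(1-\lambda^2)\Gamma_E+\lambda^2\Gamma_S,\notag\\
\Gamma(\Xi_c^+)&=\Gamma_0+\Gamma_U+\lambda^2\Gamma_E+(1-\lambda^2)\Gamma_S,\notag\\
\Gamma(\Xi_c^0)&=\Gamma_0+\Gamma_E+\Gamma_S .
\label{eq:Baryons}
\end{align}
The common term $\Gamma_0$ contains the free-quark decay with its radiative and power corrections. These three equations determine $\Gamma_0$, $X$, and $Y$.

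We now transfer these quantities to the tetraquark. A small diquark is the same color source as a heavy antiquark, so the light cloud of $Z_{bc}^0$ is that of $\overline\Lambda_c$. Let $\mathcal D$ stand for $1$ or $\omega$, and define in $\Lambda_c^+$
\begin{equation}
n=\langle h^\dagger h\,q^\dagger\mathcal Dq\rangle,\quad
o=\langle h^\dagger t^ah\,q^\dagger\mathcal Dt^aq\rangle .
\end{equation}
The color Fierz identity gives $\mathcal P=1/3+2o/n$.

Under charge conjugation $q_i^\dagger\mathcal Dq_j\to\eta\,q_j^\dagger\mathcal Dq_i$, with $\eta=-1$ for the number density and $\eta=+1$ for the energy density. The color generator of an antitriplet source is $-t^{aT}$. The two correlations of the source with the cloud of $\overline\Lambda_c$ are thus $\eta n$ and $-\eta o$. In the diquark the charm number is one. The charm color generator, projected on the antitriplet, is half of the total generator, because the color state is antisymmetric in $b$ and $c$. It follows that $n_Z=\eta n$ and $o_Z=-\eta o/2$, or
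\begin{equation}
X_Z=-X,\quad Y_Z=Y,\quad \mathcal P_Z=\tfrac12(1-\mathcal P).
\label{eq:Map}
\end{equation}
For $\mathcal P=-1$ this gives $\mathcal P_Z=+1$. As a check, for an antiquark $\mathcal P$ equals three times the probability that the $c\overline q$ pair is a color singlet. This probability is $1/3$ in the state $\epsilon^{abc}\epsilon^{ade}$.

The tetraquark contains the same light flavors as $\Lambda_c^+$. Inserting Eq.\ (\ref{eq:Map}) into the first line of Eq.\ (\ref{eq:Baryons}), we get
\begin{align}
\Gamma_c={}&\Gamma_0-(g_U^Z+\lambda^2g_S^Z)\big(X+\tfrac43Y\big)\notag\\
&-(1-\lambda^2)g_E^Z(X-2Y),
\label{eq:Gc}
\end{align}
where $g^Z$ are the factors (\ref{eq:g}) evaluated at $\mathcal P_Z$.

For the numerical analysis we take $c_1=1.263$ and $c_2=-0.513$, as in Ref.\ \cite{Sundu}. Then
\begin{align}
(g_E,g_U,g_S)&=(6.308,\,-2.102,\,5.227),\notag\\
(g_E^Z,g_U^Z,g_S^Z)&=(1.125,\,-1.089,\,-5.753).
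\end{align}
Elimination of $\Gamma_0$, $X$, and $Y$ from Eqs.\ (\ref{eq:Baryons}) and (\ref{eq:Gc}) yields the sum rule
\begin{equation}
\Gamma_c=0.614\,\Gamma(\Lambda_c^+)+0.801\,\Gamma(\Xi_c^+)-0.415\,\Gamma(\Xi_c^0).
\label{eq:SR}
\end{equation}
It contains neither the factor $m_c^5$ nor a model wave function, which are the usual large sources of error in charm lifetimes.

The measured lifetimes of the three baryons are $202.6(1.0)$, $453(5)$, and $150.4(2.8)~\mathrm{fs}$ \cite{PDG}. In units of $\mathrm{ps}^{-1}=6.582\times10^{-10}~\mathrm{MeV}$, they give
\begin{equation}
\Gamma_0=1.39,\quad X=0.391,\quad Y=0.133,\quad \Gamma_c=2.04 .
\label{eq:Fit}
\end{equation}
The term $Y$ cannot be dropped, since the data require $X+2Y=0.66$ but $X-4Y/3=0.21$.

The solution (\ref{eq:Fit}) can be tested against information that was not used to obtain it. For $m_c=1.5~\mathrm{GeV}$ the mean light-quark energy is $m_cY/X=0.5~\mathrm{GeV}$, close to $(m_{\Lambda_c}-m_c)/2=0.4~\mathrm{GeV}$. The number density is $0.011~\mathrm{GeV}^3$, between the values $f_M^2m_M/12=0.007$ and $0.016~\mathrm{GeV}^3$ for the $D$ and $B$ mesons. Finally, the inclusive positron rate of $\Lambda_c^+$ comes out as
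\begin{equation}
\frac{\Gamma_0}{2+3c_1^2+3c_2^2+2c_1c_2}+\lambda^2\big(X-\tfrac43Y\big)=0.23~\mathrm{ps}^{-1},
\end{equation}
to be compared with the measured $0.20~\mathrm{ps}^{-1}$ \cite{PDG}.

The experimental error of $\Gamma_c$ is $0.06~\mathrm{ps}^{-1}$. The choice $(c_1,c_2)=(1.2,-0.4)$ moves $\Gamma_c$ to $2.07~\mathrm{ps}^{-1}$. The values $\mathcal P=-2/3$ and $-3/2$ give $2.25$ and $1.80~\mathrm{ps}^{-1}$, respectively. We have not calculated the remaining $1/m_c$ terms, the $\alpha_s$ corrections to Eq.\ (\ref{eq:Ops}), $SU(3)$ breaking, or the effects of the diquark's size and internal motion. To allow for them we assign an error comparable to the whole spectator term $\Gamma_c-\Gamma_0$,
\begin{equation}
\Gamma_c=(2.04\pm0.60)~\mathrm{ps}^{-1}.
\end{equation}

Light spectators have little effect on the $b$ quark. The widths of $B^-$, $\overline B{}^0$, $\overline B{}_s^0$, $\Lambda_b$, and $\Xi_b$ all lie in the interval $(0.65\pm0.04)~\mathrm{ps}^{-1}$ \cite{PDG}, which we adopt for $\Gamma_b$. This term alone is thirteen times the width (\ref{eq:Old}), because the large phase space compensates for the smallness of $|V_{cb}|$.

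To find $\Gamma_{bc}$ we put $Q=b$ and $q=c$ in Eq.\ (\ref{eq:Ops}), with both quarks at rest. Let $P_\sigma$ be the spin-exchange operator and $\phi$ the diquark wave function. Then
\begin{align}
\langle O_{00}\rangle&=-P_\sigma|\phi(0)|^2,\notag\\
\langle g^{\mu\nu}O_{\mu\nu}\rangle&=2(1-P_\sigma)|\phi(0)|^2.
\end{align}
The scalar antitriplet has $P_\sigma=\mathcal P=-1$, so the square bracket in $\widehat\Gamma_{\mathrm{PI}}$ reduces to $3p^2|\phi(0)|^2$ for any $z$. With $m_\pm=m_b\pm m_c$, the sum over channels is
\begin{align}
\Gamma_{bc}={}&\frac{G_F^2|V_{cb}|^2}{2\pi}|\phi(0)|^2\Big[N m_-^2\notag\\
&+4(c_1-c_2)^2m_+^2\big(1-m_c^2/m_+^2\big)^2\Big],\notag\\
N={}&(3c_1^2+2c_1c_2-c_2^2)\big[1+(1-m_c^2/m_-^2)^2\big]\notag\\
&+2+(1-m_\tau^2/m_-^2)^2 .
\end{align}
Here we use $m_b=4.8~\mathrm{GeV}$, $m_c=1.5~\mathrm{GeV}$, $|V_{cb}|=0.041$, and the coefficients $c_1=1.11$, $c_2=-0.25$ appropriate to the scale $m_b$. Potential models give $|\phi(0)|^2\simeq0.04~\mathrm{GeV}^3$ \cite{KiselevRev}, to which we attach a $50\%$ error. Interference contributes $0.18~\mathrm{ps}^{-1}$ and weak scattering $0.58~\mathrm{ps}^{-1}$, so that $\Gamma_{bc}=(0.76\pm0.38)~\mathrm{ps}^{-1}$.

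The three terms in Eq.\ (\ref{eq:Split}) add up to
\begin{equation}
\Gamma_{\mathrm{comp}}=(3.45\pm0.71)~\mathrm{ps}^{-1}.
\label{eq:Gcomp}
\end{equation}

\section{Full width of the near-threshold state}
\label{sec:Shallow}

A weakly bound $Z_{bc}^0$ has long tails in the channels $\overline B{}^0D^0$ and $B^-D^+$, which we label $1$ and $2$. Their thresholds are $7144.56$ and $7149.07~\mathrm{MeV}$, and differ by $\Delta=4.51~\mathrm{MeV}$ \cite{PDG}. We measure the binding energy $E_B>0$ from the lower threshold and use the common reduced mass $\mu=1379~\mathrm{MeV}$. The lifetimes $1.517$, $0.4103$, $1.638$, and $1.033~\mathrm{ps}$ of $\overline B{}^0$, $D^0$, $B^-$, and $D^+$ give
\begin{align}
\Gamma_1&=\Gamma(\overline B{}^0)+\Gamma(D^0)=3.096(6)~\mathrm{ps}^{-1},\notag\\
\Gamma_2&=\Gamma(B^-)+\Gamma(D^+)=1.579(5)~\mathrm{ps}^{-1}.
\end{align}
These rates differ by a factor of two, and $\Delta$ exceeds the expected $E_B$. Isospin breaking in the tails must therefore be kept to all orders.

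We divide space at the meson separation $R=1~\mathrm{fm}$ and make three assumptions.

i) For $r>R$ only the two $S$-wave channels are present, and the only force is the Coulomb attraction in channel $2$. One-pion exchange between two pseudoscalars is forbidden, and two-pion exchange effects were found to be negligible in Ref.\ \cite{Abolnikov}. The closed $\overline B{}^*D^*$ channel dies out over $0.27~\mathrm{fm}$.

ii) The operator $\widehat\Gamma$ is local on the scale of the bound state. It does not connect the two regions, and for $r>R$ it equals $\Gamma_i$ in channel $i$. This is the standard description of inclusive processes with an energy release far above the binding energy \cite{Braaten}. Binding does not spoil it through a loss of phase space. That correction is proportional to $(E-H_0)\Psi$, with $H_0$ the free two-meson Hamiltonian, and for $r>R$ only the Coulomb energy $\alpha/r\leq1.44~\mathrm{MeV}$ survives in this expression. Its relative effect, of order $5\alpha/(Rm_c)$, is below one percent, as is time dilation.

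iii) For $r<R$ the strong dynamics conserves isospin, and the isovector interaction is not attractive. More precisely, the logarithmic derivative of the interior isovector solution at $R$ obeys $L_1\geq1/R$. A free pair below threshold satisfies this inequality, and repulsion raises $L_1$. Lattice simulations of the analogous isovector $DD$ system find weak repulsion \cite{ShiDD,Lachini}.

The interior is otherwise arbitrary, and may contain diquark and $\overline B{}^*D^*$ components.

For $r>R$ the radial wave functions satisfy
\begin{equation}
u_1''=\kappa^2u_1,\qquad u_2''=K^2(r)u_2,
\end{equation}
where $\kappa^2=2\mu E_B$ and $K^2=2\mu(E_B+\Delta-\alpha/r)$. We choose phases so that $u_1=u_2$ is the isoscalar, and set $u_1(R)=1$, $u_2(R)=\rho$. The exterior norm of $u_1$ is then $1/(2\kappa)$. In the charged channel $\kappa_-\leq K(r)\leq\kappa_+$, with
\begin{equation}
\kappa_+^2=2\mu(E_B+\Delta),\quad \kappa_-^2=\kappa_+^2-2\mu\alpha/R .
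\end{equation}
Note that $\kappa_->\kappa$, because $\Delta>\alpha/R$.

The product $u_2u_2'$ increases with $r$ and vanishes at infinity. It is therefore negative, and $u_2$ has no node. Integration of the radial equation gives
\begin{equation}
u_2'+\kappa_\pm u_2=\int_r^\infty dr'\,[\kappa_\pm^2-K^2(r')]\,u_2(r')\,e^{-\kappa_\pm(r'-r)} .
\end{equation}
The square bracket has a fixed sign in each case, and hence $\kappa_-\leq-u_2'/u_2\leq\kappa_+$ for all $r\geq R$. Integrating this inequality, we find
\begin{equation}
\frac{\rho^2}{2\kappa_+}\leq\int_R^\infty u_2^2\,dr\leq\frac{\rho^2}{2\kappa_-}.
\label{eq:Norm2}
\end{equation}

The ratio $\rho$ follows from the isovector matching condition $(u_1-u_2)'=L_1(u_1-u_2)$ at $r=R$. With $k_2=-u_2'(R)/u_2(R)$, it reads
\begin{equation}
\rho=\frac{L_1+\kappa}{L_1+k_2}.
\end{equation}
Since $k_2>\kappa$, this function increases with $L_1$, and it decreases with $k_2$. Therefore
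\begin{equation}
\rho_0\equiv\frac{1+\kappa R}{1+\kappa_+R}\leq\rho\leq1 .
\label{eq:rho}
\end{equation}
Let $w$ be the ratio of the exterior probabilities in channels $2$ and $1$. Equations (\ref{eq:Norm2}) and (\ref{eq:rho}) confine it to the interval
\begin{equation}
\rho_0^2\,\frac{\kappa}{\kappa_+}\leq w\leq\frac{\kappa}{\kappa_-}.
\label{eq:w}
\end{equation}

We write the norm of the interior part of the state as $\ell(1+\rho^2)$, which defines a length $\ell$. The mean value of $\widehat\Gamma$ in that part is denoted by $\Gamma_{\mathrm{in}}$. By assumption ii), Eq.\ (\ref{eq:Gop}) becomes
\begin{align}
\Gamma_{\mathrm{full}}&=P_1\Gamma_1+P_2\Gamma_2+P_{\mathrm{in}}\Gamma_{\mathrm{in}}\notag\\
&=\frac{\Gamma_1+w\Gamma_2+2\kappa\ell(1+\rho^2)\Gamma_{\mathrm{in}}}{1+w+2\kappa\ell(1+\rho^2)},
\label{eq:Master}
\end{align}
where $P_1$, $P_2$, and $P_{\mathrm{in}}$ are the probabilities of the three components.

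This formula has two consequences that do not require the value of $\Gamma_{\mathrm{in}}$. First, the interior quantities $\ell$ and $\Gamma_{\mathrm{in}}$ stay finite at the threshold, while $w\leq\kappa/\kappa_-$ vanishes. Thus $\Gamma_{\mathrm{full}}=\Gamma_1+O(\sqrt{E_B})$, and
\begin{equation}
\lim_{E_B\to0}\tau=1/\Gamma_1=(0.323\pm0.001)~\mathrm{ps}.
\label{eq:Limit}
\end{equation}
The limit is understood with $E_B$ still much larger than the weak width. An isospin-symmetric treatment would instead give $2/(\Gamma_1+\Gamma_2)=0.428~\mathrm{ps}$, which is too large by a third. Second, $\Gamma_{\mathrm{in}}\geq0$ and $\rho\leq1$ imply
\begin{equation}
\tau\leq\tau_{\max}=\max_w\frac{1+w+4\kappa\ell}{\Gamma_1+w\Gamma_2}.
\label{eq:Bound}
\end{equation}
The fraction is monotonic in $w$, so the maximum is reached at an end of the interval (\ref{eq:w}).

The length $\ell$ can be obtained from scattering data. By Eq.\ (\ref{eq:rho}), the isovector fraction at the boundary, $(1-\rho)^2/[2(1+\rho^2)]$, is below $0.05$, and we may use the isoscalar value of $\ell$. A normalized isoscalar state with binding momentum $\gamma$ has the tail $Ae^{-\gamma r}$. In the effective-range approximation $A^2=2\gamma/(1-\gamma r_0)$ \cite{Bethe}. Dividing the interior probability $1-A^2e^{-2\gamma R}/(2\gamma)$ by $A^2e^{-2\gamma R}$, we get
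\begin{equation}
\ell=\frac{(1-\gamma r_0)e^{2\gamma R}-1}{2\gamma}.
\end{equation}
The analysis of the lattice spectrum gives $r_0=(0.41\pm0.15)~\mathrm{fm}$ at $m_\pi\simeq220~\mathrm{MeV}$ \cite{Abolnikov}. The isoscalar matching condition gives $\gamma\simeq(\kappa+\rho k_2)/(1+\rho)$, which is about $0.2$--$0.5~\mathrm{fm}^{-1}$ for $E_B\leq2~\mathrm{MeV}$. These ranges lead to
\begin{equation}
\ell=(1.1\pm0.3)~\mathrm{fm}.
\label{eq:ell}
\end{equation}

A central value for the lifetime also requires $\Gamma_{\mathrm{in}}$, which we can only estimate. Near $r=R$ the system is an almost isoscalar meson pair, with the rate $(\Gamma_1+\Gamma_2)/2=2.34~\mathrm{ps}^{-1}$. At small $r$ the attractive configuration is the diquark-antidiquark one, with the rate (\ref{eq:Gcomp}). We take the mean of the two. For the error we combine half of their difference in quadrature with the full error of Eq.\ (\ref{eq:Gcomp}):
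\begin{equation}
\Gamma_{\mathrm{in}}=(2.9\pm0.9)~\mathrm{ps}^{-1}.
\label{eq:Gin}
\end{equation}

\begin{table*}[t]
\caption{Composition, width, and lifetime of the near-threshold state. Central values use the midpoints of the allowed intervals of $w$ and $\rho^2$, together with Eqs.\ (\ref{eq:ell}) and (\ref{eq:Gin}). The last column is the bound (\ref{eq:Bound}) for $\ell\leq1.4~\mathrm{fm}$; it does not use Eq.\ (\ref{eq:Gin}).}
\label{tab:Res}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$E_B$ (MeV) & $w$ & $P_1$ & $P_2$ & $P_{\mathrm{in}}$ & $\Gamma_{\mathrm{full}}$ ($\mathrm{ps}^{-1}$) & $\tau$ (ps) & $\tau_{\max}$ (ps)\\
\hline
$\to0$ & $0$ & $1$ & $0$ & $0$ & $3.096\pm0.006$ & $0.323\pm0.001$ & $0.324$\\
$0.1$ & $0.070$--$0.178$ & $0.692$ & $0.086$ & $0.223$ & $2.92\pm0.21$ & $0.34_{-0.02}^{+0.03}$ & $0.49$\\
$0.5$ & $0.175$--$0.374$ & $0.497$ & $0.137$ & $0.366$ & $2.82\pm0.34$ & $0.35_{-0.04}^{+0.05}$ & $0.67$\\
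$1$ & $0.259$--$0.496$ & $0.411$ & $0.155$ & $0.434$ & $2.78\pm0.40$ & $0.36_{-0.05}^{+0.06}$ & $0.79$\\
$2$ & $0.372$--$0.628$ & $0.331$ & $0.166$ & $0.503$ & $2.75\pm0.46$ & $0.36_{-0.05}^{+0.07}$ & $0.95$
\end{tabular}
\end{ruledtabular}
\end{table*}

The results are given in Table \ref{tab:Res}. Their errors are dominated by $\Gamma_{\mathrm{in}}$. The full interval (\ref{eq:w}) contributes $0.05$--$0.06~\mathrm{ps}^{-1}$, and the error of $\ell$ less than $0.03~\mathrm{ps}^{-1}$.

We have also allowed for the mass splitting in the interior, which assumption iii) omits. At first order it adds to the matrix of logarithmic derivatives an off-diagonal element of size at most $\mu\Delta\sqrt{\ell\ell_1}\simeq0.1~\mathrm{fm}^{-1}$. Here $\ell_1\simeq R/3$ is the interior norm of the free isovector solution. This changes $\rho$ by about $0.1$ and the width by about $0.05~\mathrm{ps}^{-1}$, which is added in quadrature for $E_B>0$.

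\section{Semileptonic and nonleptonic decays}
\label{sec:Partial}

The derivation of Eq.\ (\ref{eq:Master}) applies equally to the part of $\widehat\Gamma$ generated by $c\to(s,d)e^+\nu_e$, since that part is also summed over all hadronic states. We denote the corresponding rate by $\Gamma_{e}$. It counts only positrons from the decay of $Z_{bc}^0$ itself, and not those from its daughters.

The inclusive branching ratios $6.49\%$ of $D^0$ and $16.07\%$ of $D^+$ \cite{PDG} give the exterior rates $0.158$ and $0.156~\mathrm{ps}^{-1}$. They are almost equal, so the result is insensitive to $w$. For the compact state we keep the one-lepton term $-\mathcal P$ of $g_S$ and apply Eq.\ (\ref{eq:Map}):
\begin{equation}
\Gamma_{e}^{\mathrm{comp}}=\Gamma_{e}(\Lambda_c^+)+\tfrac83\lambda^2Y=(0.22\pm0.04)~\mathrm{ps}^{-1}.
\end{equation}
The spectator term is Cabibbo suppressed here, and we have assigned $20\%$ to the uncalculated corrections. The prescription that led to Eq.\ (\ref{eq:Gin}) gives the interior rate $(0.19\pm0.05)~\mathrm{ps}^{-1}$. For $E_B=0.5~\mathrm{MeV}$ we find
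\begin{align}
\Gamma_{e}&=(1.11\pm0.13)\times10^{-10}~\mathrm{MeV},\notag\\
\Gamma_e/\Gamma_{\mathrm{full}}&=(6.0\pm1.0)\% .
\end{align}
This width is nine times the value $1.19\times10^{-11}~\mathrm{MeV}$ obtained for $Z_{bc}^0\to Te^+\nu_e$ in Ref.\ \cite{Sundu}. It does not depend on whether $T$ exists.

Exclusive channels are less well controlled, because rescattering redistributes the rate among them. A rough estimate follows if we keep only decays in the exterior region and neglect rescattering. The branching ratio for a decay $D\to f$ in channel $i$ is then $P_i\Gamma(D\to f)/\Gamma_{\mathrm{full}}$. The $D$-meson branching ratios $3.55\%$, $3.95\%$, and $9.38\%$ \cite{PDG} give, at the same $E_B$,
\begin{align}
\mathcal{BR}(Z_{bc}^0\to\overline B{}^0K^-e^+\nu_e)&\approx1.5\%,\notag\\
\mathcal{BR}(Z_{bc}^0\to\overline B{}^0K^-\pi^+)&\approx1.7\%,\notag\\
\mathcal{BR}(Z_{bc}^0\to B^-K^-\pi^+\pi^+)&\approx0.4\% .
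\end{align}
These estimates support the proposal of Ref.\ \cite{Liu} to search in the $\overline B{}^0K^-\pi^+$ channel.

\section{Analysis and concluding remarks}
\label{sec:Analysis}

For a state $0.5~\mathrm{MeV}$ below the $\overline B{}^0D^0$ threshold, the full width and mean lifetime are
\begin{align}
\Gamma_{\mathrm{full}}&=(1.85\pm0.22)\times10^{-9}~\mathrm{MeV},\notag\\
\tau&=0.35_{-0.04}^{+0.05}~\mathrm{ps}.
\label{eq:Final1}
\end{align}
The central value changes by less than $4\%$ when $E_B$ is varied between $0.1$ and $2~\mathrm{MeV}$. For the compact diquark-antidiquark state we have found
\begin{align}
\Gamma_{\mathrm{full}}&=(2.27\pm0.47)\times10^{-9}~\mathrm{MeV},\notag\\
\tau&=0.29_{-0.05}^{+0.08}~\mathrm{ps}.
\label{eq:Final2}
\end{align}

At intermediate binding energies, such as that of Ref.\ \cite{Radhakrishnan}, the value (\ref{eq:ell}) no longer applies, but Eq.\ (\ref{eq:Master}) is still a weighted mean. Since $w\leq1$, the mean exterior rate lies between $2.34$ and $3.10~\mathrm{ps}^{-1}$. If the interior rate is within the ranges (\ref{eq:Gcomp}) or (\ref{eq:Gin}), the lifetime is between $0.24$ and $0.50~\mathrm{ps}$ for any $E_B$.

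The widths (\ref{eq:Final1}) and (\ref{eq:Final2}) exceed Eq.\ (\ref{eq:Old}) by factors of about $60$ and $70$. If the partial widths of Ref.\ \cite{Sundu} are retained, the four channels considered there make up $1.4\%$ of the decays of the compact state. The branching ratio to $Te^+\nu_e$ falls from $38\%$ to $0.5\%$. The decay length $c\tau$ is about $0.1~\mathrm{mm}$ rather than $6~\mathrm{mm}$, which calls for a different vertex selection in a search. The value $0.3~\mathrm{ps}$ assumed in Ref.\ \cite{Liu} turns out to be close to our results. It can now be replaced by a prediction with a known dependence on the binding energy and an estimated uncertainty of $7$--$17\%$ for a shallow state.

These results are not all equally firm. Equations (\ref{eq:w})--(\ref{eq:Bound}) follow from assumptions i)--iii) and need no model of the interior; the numerical bounds also use $\ell\leq1.4~\mathrm{fm}$. The sum rule (\ref{eq:SR}) holds in the approximations listed in Sec.\ \ref{sec:Compact}. Equation (\ref{eq:Gin}) is an interpolation, and the errors in Eqs.\ (\ref{eq:Final1}) and (\ref{eq:Final2}) are theoretical estimates rather than bounds. All results presuppose that $Z_{bc}^0$ is bound below the physical $\overline B{}^0D^0$ threshold, which simulations with exact isospin symmetry have not established.

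The two lifetimes overlap within errors, so a lifetime measurement would not yet distinguish a compact state from a shallow one. The main remaining uncertainty could be reduced by a lattice calculation of the matrix elements of the operators (\ref{eq:Ops}) in the $bc\overline u\overline d$ ground state.

\end{document}
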